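\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tri}{\mathcal{T}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\PD}{PD}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Smooth approximation of integral cycles]
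{A short proof of the smooth approximation theorem for integral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Almgren, Browder, Caldini and De Lellis:
an integral cycle in a closed oriented Riemannian manifold is a flat limit, with
convergence of the areas, of cycles which are embedded submanifolds away from a
set of codimension 5, and no singular set is needed when its homology class has
a smooth representative. The approximations are generic preimages of a single
submanifold of Euclidean space, and the coarea formula controls their area. The
proof also places the singular set in a skeleton of any triangulation chosen in
advance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and historical background}
Federer and Fleming \cite{FF} minimized area in an integral homology class by
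enlarging the set of competitors from submanifolds to integral currents. They
also showed that these currents can be approximated by polyhedral chains of
almost the same mass. Polyhedral chains cannot always be replaced by
submanifolds, because Thom \cite{Thom} found homology classes which contain none.

\begin{question}
{\it How large a singular set must be allowed in order to approximate an
integral cycle by embedded submanifolds of almost the same area? Can it be
empty whenever the homology class permits?}
\end{question}

The answer is the following theorem of Almgren, Browder, Caldini and De Lellis
\cite[Theorem 1.1]{ABCD}, which we state in a slightly stronger form. A
\emph{smooth representative} of a homology class is a closed oriented embedded
submanifold whose fundamental class is the given one.

\begin{thm}[Optimal smooth approximation]\label{t:main}
Let $m,n\geq1$ and let $\M$ be a smooth Riemannian $(m+n)$-manifold which is
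closed, connected and oriented. Fix any smooth triangulation $\K$ of $\M$, with
$j$-skeleton $\K^j$ (empty if $j<0$). For every integral cycle $T$ in a class
$\tau\in\Hg_m(\M,\Z)$ and every $\varepsilon>0$ there is a smooth, oriented,
properly embedded $m$-dimensional submanifold $\Sigma\subset\M\setminus\K^{m-5}$
such that:
\begin{enumerate}
\item $\Haus^m(\Sigma)\leq\Mass(T)+\varepsilon$;
\item $\cur{\Sigma}$ is an integral cycle in the class $\tau$, and
$\cur{\Sigma}-T=\partial S$ for an integral current $S$ in $\M$ with
$\Mass(S)<\varepsilon$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item when $\tau$ has a smooth representative, {\rm(1)} and {\rm(2)} hold for a
closed oriented smooth submanifold $\Sigma$ of $\M$.
\end{enumerate}
\end{thm}

\begin{remark}
In \cite{ABCD} the triangulation is produced by the proof and depends on $T$ and
$\varepsilon$, whereas here it is arbitrary. That the number $5$ cannot be
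increased is a separate result, \cite[Theorem 6.3]{ABCD}, which we do not
revisit.
\end{remark}

The theorem was announced by Almgren and Browder \cite{AB}, who proposed to use
maps from the complement of a skeleton into a Thom space. The proof in
\cite{ABCD} carries out this plan by means of two geometric constructions. The
first separates the sheets of a simplicial cycle and resolves their junctions,
producing a cycle which is smooth away from the $(m-2)$-skeleton
\cite[Proposition 4.1]{ABCD}. The second builds, by induction on skeleta,
diffeomorphisms with Lipschitz constant close to $1$ which squeeze unwanted area
onto that skeleton \cite[Lemma 3.3 and Proposition 4.3]{ABCD}. Caldini
\cite{Caldini} adapted the method to cycles mod $2$. Caldini and Skorobogatova
\cite{CS}, while treating cycles mod $k$, simplified it: through Borel--Moore
homology they avoid the smooth neighborhoods of skeleta and the relative Thom
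criterion of \cite{ABCD}, and they point out that this also works for integral
cycles. Their argument retains the two constructions just described. The proof
below uses neither.

\subsection{Consequences of the main theorem}
The two corollaries drawn in \cite[Section 1.2]{ABCD} now hold with a single
triangulation. They follow from Theorem \ref{t:main} and the lower
semicontinuity of mass.

\begin{cor}
Let $\M$, $\K$ and $\tau$ be as in Theorem \ref{t:main}. Every integral cycle
$T\in\tau$ is the flat limit of cycles $\cur{\Sigma_i}\in\tau$ with $\Sigma_i$
smooth in $\M\setminus\K^{m-5}$ and $\Haus^m(\Sigma_i)\to\Mass(T)$. In particular
there is no Lavrentiev gap: the infimum of the area among such submanifolds is
the least mass in $\tau$. If $\tau$ has a smooth representative, both statements
hold for closed submanifolds of $\M$.
\end{cor}

\subsection{Overview of the proof}
The idea is to smooth a map into Euclidean space, where mollification is
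available, rather than a cycle. Embeddedness then comes from Sard's theorem.

We realize $\M$ as a polyhedron in $\R^N$ and replace $T$ by a simplicial cycle
$P=\sum_j\cur{\sigma_j}$ of a subdivision of $\K$. Let $\Phi$ be the standard
retraction from the complement of the $(m-1)$-skeleton onto the dual
$n$-skeleton $D$. The fiber of $\Phi$ over a generic point $b_j$ near the
barycenter of $\sigma_j$ is a slightly bent copy of $\sigma_j$. Topology enters
only to provide a submanifold $Z\subset\R^N$ of codimension $n$ which crosses
$D$ exactly at the points $b_j$. Thus $\Phi^{-1}(Z)$ is a cycle close to $P$.

The derivative of $\Phi$ blows up like the inverse of the distance from a set of
codimension $n+1$, so $|d\Phi|^n$ is integrable. An explicit formula followed by
a mollification gives smooth maps $F$, with values in a region where $Z$ has no
boundary, which agree with $\Phi$ outside a set on which $\int|dF|^n$ is small.
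We take
\[
\Sigma=F^{-1}(Z+a)
\]
for a suitable small $a\in\R^N$. By the coarea formula, $\Sigma$ differs from
$\Phi^{-1}(Z+a)$ by a current of small mass.

The topological ingredients are those of \cite{Thom,AB,ABCD}: Lemmas
\ref{l:retract} and \ref{l:Thom} correspond to \cite[Lemmas 5.1 and 5.2]{ABCD}
and are proved here in the same way. Proposition \ref{p:simplicial} is a version
of the preliminary step of \cite[Proposition 4.1]{ABCD}, with a different proof.
The analytic ideas are borrowed from the theory of Sobolev maps. Concentrating
the topology of a map near a skeleton at little cost is a technique of White
\cite{White84,White86}, see also Bethuel \cite{Bethuel} and Hang and Lin
\cite{HL}. Averaging over translations goes back to the deformation theorem of
\cite{FF}, and the area of generic preimages is estimated by an energy in
\cite{ABL,ABO,CO}. No result of these papers on maps, or of
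\cite{ABCD,Caldini,CS}, is assumed below.

Section \ref{s:prelim} lists the classical theorems we use. Section \ref{s:maps}
studies $\Phi$ and constructs the maps $F$. Section \ref{s:GMT} contains the
simplicial approximation and the averaging inequality. In Section \ref{s:proof}
we construct $Z$ and conclude.

\section{Notation and preliminary results}\label{s:prelim}

Submanifolds are smooth, embedded and without boundary. They are \emph{properly
embedded} if they are closed as subsets. If a smooth map from an open subset of
$\M$ is transverse to a cooriented submanifold, we orient the preimage so that
its orientation, followed by the pulled-back coorientation, is that of $\M$.

\subsection{Theory of integral currents}
We follow \cite{Federer}. We write $\Mass(Q)$, $\|Q\|$ and $\vec Q$ for the
mass, the mass measure and the orienting $m$-vector of a rectifiable current
$Q$. Polyhedral chains have integer coefficients. The homology of integral
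currents in $\M$ is identified with singular homology as in \cite[4.4]{Federer}.
We use the area and coarea formulas and the following four facts.

\begin{enumerate}
\item[(C1)] \emph{Polyhedral approximation} \cite[4.2.19]{Federer}. Let $Q$ be
an integral cycle in $\R^N$ and $\kappa>0$. There are a $C^1$ diffeomorphism $g$
with $\Lip g\leq1+\kappa$ and $|g-\mathrm{id}|\leq\kappa$, and an integral
current $S$ supported within distance $\kappa$ of $\spt Q$ with
$\Mass(S)+\Mass(\partial S)\leq\kappa$, such that $g_\sharp Q+\partial S$ is
polyhedral. By the homotopy formula and the lower semicontinuity of mass, there
are therefore polyhedral cycles $Q_i=Q+\partial S_i$ with $\Mass(S_i)\to0$ and
$\Mass(Q_i)\to\Mass(Q)$, where the integral currents $S_i$ are supported in any
prescribed neighborhood of $\spt Q$.

\item[(C2)] \emph{Reshetnyak's continuity theorem} \cite[Theorem 2.39]{AFP}. If
rectifiable currents $Q_i$ in $\R^N$ converge weakly to a rectifiable current
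$Q$ and $\Mass(Q_i)\to\Mass(Q)$, then
$\int\Psi(x,\vec Q_i)\,d\|Q_i\|\to\int\Psi(x,\vec Q)\,d\|Q\|$ for every bounded
continuous function $\Psi$ of a point and a unit $m$-vector. A bounded upper
semicontinuous $\Psi$ is a decreasing limit of such functions, and so satisfies
\[
\limsup_i\int\Psi(x,\vec Q_i)\,d\|Q_i\|\leq\int\Psi(x,\vec Q)\,d\|Q\|.
\]

\item[(C3)] \emph{Support theorem} \cite[4.1.20]{Federer}. A flat $k$-chain with
$\Haus^k$-null support is zero. Hence, if $L\subset\M$ is closed and
$\Haus^{m-1}(L)=0$, an oriented properly embedded $m$-dimensional submanifold
of $\M\setminus L$ of finite area defines an integral cycle in $\M$.

\item[(C4)] \emph{Isoperimetric inequality} \cite[4.4.2]{Federer}. There are
$c,C>0$, depending on $\M$, such that every integral $m$-cycle $R$ in $\M$ with
$\Mass(R)\leq c$ bounds an integral current in $\M$ of mass at most
$C\,\Mass(R)^{(m+1)/m}$.
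\end{enumerate}

\begin{definition}
An integral cycle $R'$ in $\M$ is an \emph{$\varepsilon$-approximation} of an
integral cycle $R$ if $\Mass(R')<\Mass(R)+\varepsilon$ and $R'-R$ bounds an
integral current in $\M$ of mass less than $\varepsilon$.
\end{definition}

The errors of successive approximations add up. By (C4), if integral cycles
$R_k$ satisfy $\Mass(R_k-R)\to0$, then $R_k$ is an $\varepsilon$-approximation
of $R$ for all large $k$.

\subsection{Homotopy theory and transversality}
Let $E_k$ be the total space of the tautological bundle over the Grassmannian of
oriented $n$-planes in $\R^k$, and let $Y_k=E_k\cup\{\infty\}$ be its one-point
compactification. The \emph{Thom space} is the CW complex $Y=\bigcup_kY_k$; each
of its compact subsets lies in some $Y_k$. The \emph{Thom class}
$u\in\Hg^n(Y,\Z)$ restricts to the positive generator on each compactified fiber
$\R^n\cup\{\infty\}$. We write $\PD(\tau)\in\Hg^n(\M,\Z)$ for the Poincar\'e dual
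of $\tau$.

\begin{enumerate}
\item[(T1)] \emph{Thom's collapse map} \cite[Th\'eor\`eme II.1]{Thom}. If $\tau$
has a smooth representative, there is a continuous $f:\M\to Y$ with
$f^*u=\PD(\tau)$. (The sign convention for $\PD$ is immaterial, since reversing
the orientation of all planes sends $u$ to $-u$.)

\item[(T2)] \emph{Relative transversality.} Let $W_0\subset W$ and
$E_0\subset E$ be properly embedded submanifolds of smooth manifolds. Let
$g:W\to E$ be continuous, with $g|_{W_0}$ smooth and transverse to $E_0$. Then
$g$ can be approximated in the strong $C^0$ topology by smooth maps which are
transverse to $E_0$ and equal to $g$ on $W_0$. This combines smoothing relative
to $W_0$ \cite[Theorems 6.21 and 6.26]{Lee} with the transversality theorem
relative to a closed set \cite[\S14]{BJ}; the latter applies because any smooth
extension of $g|_{W_0}$ is transverse to $E_0$ at the points of $W_0$.
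\end{enumerate}

The classical cohomology computations that we need are recalled in the proof of
Lemma \ref{l:Thom}.

\subsection{Triangulations}
A \emph{smooth triangulation} of $\M$ is a finite simplicial complex $\K$ in some
$\R^N$ with a homeomorphism $t:|\K|\to\M$ which is a smooth embedding on each
closed simplex. Smooth triangulations exist \cite{Whitehead}, the map $t$ is
bi-Lipschitz, and a subdivision of $\K$ is a smooth triangulation with the same
$t$. We use two standard facts of piecewise linear topology
\cite[Chapters 2 and 3]{RS}.

\begin{enumerate}
\item[(P1)] For every finite complex $\K$ in $\R^N$ there is a retraction of a
compact triangulated neighborhood of $|\K|$ onto $|\K|$ which maps each simplex
affinely into a simplex of $\K$.
\item[(P2)] Any finite family of affine simplices contained in $|\K|$ consists
of subcomplexes of a suitable subdivision of $\K$.
\end{enumerate}

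\section{Dual skeleta and maps}\label{s:maps}

In this section $\Tri$ is a smooth triangulation of $\M$ and $L$ is a
subcomplex, possibly empty, of $\Tri^{m-1}$. We identify $\M$ with
$|\Tri|\subset\R^N$ through $t$. Affine operations are performed in $\R^N$.
Measures, masses, and the smoothness and derivatives of maps defined on $\M$
always refer to the Riemannian manifold $\M$.

\subsection{The dual skeleton}
Let $\Tri'$ be the barycentric subdivision of $\Tri$. Its vertices are the
barycenters $\hat\rho$ of the simplices $\rho\in\Tri$. We denote by
$\lambda_\rho:\M\to[0,1]$ the corresponding barycentric coordinates, which are
Lipschitz and satisfy $x=\sum_\rho\lambda_\rho(x)\hat\rho$. The simplices $\rho$
with $\lambda_\rho(x)>0$ are totally ordered by inclusion. We call them the
\emph{flag} of $x$; the largest one contains $x$ in its interior. Set
\[
s=\sum_{\dim\rho\geq m}\lambda_\rho,\qquad D=\{s=1\},\qquad
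X=\{\lambda_\rho=0\text{ for all }\rho\subset L\}.
\]
Then $D\subset X\subset\M\setminus L$, and $D$ and $X$ are subcomplexes of
$\Tri'$. Let $\Omega$ be the union of the open $(m+n)$-simplices of $\Tri'$. It
is an open set of full measure, on which $s>0$ and every $\lambda_\rho$ is
smooth.

\begin{lem}\label{l:retract}
$X$ is a deformation retract of $\M\setminus L$. If $L=\Tri^{m-5}$, then
$\dim X\leq n+4$.
\end{lem}

\begin{proof}
If $x\notin L$, the largest simplex of its flag is not contained in $L$. We can
therefore decrease linearly to zero the coordinates $\lambda_\rho(x)$ with
$\rho\subset L$, renormalizing so that the sum remains $1$. If $L=\Tri^{m-5}$,
the flag of a point of $X$ involves only the dimensions $m-4,\dots,m+n$, so it
has at most $n+5$ elements.
\end{proof}

Let $\sigma\in\Tri$ be an oriented $m$-simplex. Its \emph{dual cell} $\sigma^*$
is the union of the $n$-simplices
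\begin{equation}\label{e:beta}
\beta=[\hat\rho_m,\dots,\hat\rho_{m+n}],\qquad
\sigma=\rho_m\subsetneq\dots\subsetneq\rho_{m+n}.
\end{equation}
It is oriented so that the orientation of $\sigma$ followed by that of $\beta$
is the orientation of $\rho_{m+n}\subset\M$. The cells $\sigma^*$ are the
$n$-cells of the dual cell decomposition of $\M$, whose $n$-skeleton is $D$. In
these terms Poincar\'e duality takes its classical form, see
\cite[\S\S64--65]{Munkres}:
\begin{equation}\label{e:PD}
\text{the dual of a cycle }\textstyle\sum_\sigma\theta_\sigma\cur{\sigma}
\text{ is the class of the cellular cocycle }\sigma^*\mapsto\theta_\sigma .
\end{equation}
We call $b\in\sigma^*$ \emph{generic} if it lies in the interior of one of the
simplices $\beta$. A cooriented submanifold $Z\subset\R^N$ of codimension $n$
\emph{crosses $\sigma^*$ positively} at such a point if it meets $\beta$
transversally at $b$ and its coorientation agrees there with the orientation of
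$\beta$.

\subsection{Maps}
Consider the retraction
\[
\Phi:\{s>0\}\to D\subset\R^N,\qquad
\Phi=\frac1s\sum_{\dim\rho\geq m}\lambda_\rho\,\hat\rho ,
\]
which is smooth on $\Omega$. We first describe its fibers and then approximate
it.

\begin{lem}\label{l:fibers}
Let $\sigma\in\Tri$ be an oriented $m$-simplex. For generic $b\in\sigma^*$ the
fiber $\Phi^{-1}(b)$, suitably oriented and taken with multiplicity one, is an
integral current $C_b$ with the following properties.
\begin{itemize}
\item[(a)] $\|C_b\|(\M\setminus\Omega)=0$.
\item[(b)] If $Z$ crosses $\sigma^*$ positively at $b$, then $\Phi$ is
transverse to $Z$ along $\Phi^{-1}(b)\cap\Omega$, and the preimage orientation
is that of $C_b$.
\item[(c)] $C_b-\cur{\sigma}=\partial S_b$ for an integral current $S_b$ in
$\M$. As $b\to\hat\sigma$, we have $\Mass(S_b)\to0$ and
$\Mass(C_b)\to\Haus^m(\sigma)$.
\end{itemize}
\end{lem}

\begin{proof}
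Let $b$ be interior to the simplex $\beta$ in \eqref{e:beta}. We have
$\Phi(x)=b$ exactly when the flag of $x$ consists of $\rho_m,\dots,\rho_{m+n}$
and possibly some proper faces of $\sigma$, and
\[
x=s(x)\,b+\sum_{\rho\subsetneq\sigma}\lambda_\rho(x)\,\hat\rho .
\]
The interior points of $\sigma$ are given by the same expression with
$\hat\sigma$ in place of $b$. So, setting
\[
\Theta(y,b)=y+s(y)(b-\hat\sigma)\qquad\text{for }y\in\sigma,
\]
the map $\Theta(\cdot,b)$ sends the interior of $\sigma$ bijectively onto
$\Phi^{-1}(b)$. It fixes $\partial\sigma$, it is affine on each $m$-simplex of
$\Tri'$ contained in $\sigma$, and it sends the interiors of these simplices
onto $\Phi^{-1}(b)\cap\Omega$. Thus $C_b=\Theta(\cdot,b)_\sharp\cur{\sigma}$ is
the cone over $\partial\cur{\sigma}$ with vertex $b$, and (a) holds.

With the origin at $\hat\sigma$, the span of $\rho_{m+n}$ is the direct sum of
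the spans of $\sigma$ and $\beta$, and $\Theta(y,b)=(y,s(y)b)$. As a function of
both variables, $\Theta$ has Jacobian determinant $s(y)^n>0$ on
$\Theta^{-1}(\Omega)$. Since $\Phi(\Theta(y,b))=b$, this proves (b).

Finally, let $S_b$ be the $(m+1)$-simplex spanned by $\sigma$ and $b$, suitably
oriented. As $b\to\hat\sigma$ it collapses onto $\sigma$, and the affine pieces
of $\Theta(\cdot,b)$ converge to the identity. This takes place in finitely many
simplices of $\Tri$, on each of which $t$ is smooth, so (c) follows.
\end{proof}

Fix open sets $A_1\subset A_2\subset\cdots$ with union $\Omega$, each with
compact closure in $\Omega$.

\begin{lem}\label{l:F}
For every $r>0$ there are smooth maps $F_k:\M\setminus L\to\R^N$ such that
\[
F_k=\Phi\ \text{ on }A_k,\qquad \dist(F_k,X)<r\ \text{ on }\M\setminus L,
\qquad\lim_{k\to\infty}\int_{\M\setminus A_k}|dF_k|^n=0 .
\]
\end{lem}

\begin{proof}
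On an $(m+n)$-simplex of $\Tri'$, the $m+n$ barycentric coordinates
$\lambda_\rho$ with $\dim\rho\geq1$ form an affine coordinate system. They are
nonnegative, and $s$ is the sum of $n+1$ of them. Since $|z|^{-n}$ is locally
integrable on $\R^{n+1}$,
\begin{equation}\label{e:integrable}
\int_\M s^{-n}<\infty .
\end{equation}
For $0<\delta<1$ define on $\M\setminus L$
\[
\Phi_\delta=\frac{\sum_\rho\mu_\rho\lambda_\rho\,\hat\rho}
{\sum_\rho\mu_\rho\lambda_\rho},\qquad
\mu_\rho=\begin{cases}
1&\text{if }\dim\rho\geq m,\\
0&\text{if }\rho\subset L,\\
\max\{\delta-s,0\}&\text{otherwise.}
\end{cases}
\]
The denominator is at least $s$. It is also positive at a point $x\notin L$ with
$s(x)=0$, because the largest simplex of the flag of $x$ has weight $\delta$.
Hence $\Phi_\delta$ is locally Lipschitz on $\M\setminus L$. It takes values in
$X$, since $\Phi_\delta(x)$ is a convex combination of barycenters of simplices
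of the flag of $x$ not contained in $L$. It equals $\Phi$ where $s\geq\delta$.
Numerator and denominator are Lipschitz uniformly in $\delta$, and $X$ is
bounded, so
\begin{equation}\label{e:gradient}
|d\Phi_\delta|\leq C/s\quad\text{a.e., with $C$ independent of $\delta$.}
\end{equation}

Given $k$, choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $A_k$, and then
$\delta$ so small that $s\geq\delta$ on $\spt\chi$. For every $\eta>0$ there is
a smooth $G:\M\setminus L\to\R^N$ with
\[
\|G-\Phi_\delta\|_{L^\infty}+\|dG-d\Phi_\delta\|_{L^n}\leq\eta .
\]
Indeed, as in the Meyers--Serrin theorem, take a locally finite smooth partition
of unity $(\psi_i)_{i\geq1}$ on $\M\setminus L$ with compact supports in charts.
Mollify each Lipschitz map $\psi_i\Phi_\delta$ with error at most $2^{-i}\eta$
in the above norm, keeping the supports locally finite, and sum.

The map $F_k=\chi\Phi+(1-\chi)G$ is smooth and equals $\Phi$ on $A_k$. Moreover
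$F_k-\Phi_\delta=(1-\chi)(G-\Phi_\delta)$. For $\eta$ small we thus have
$|F_k-\Phi_\delta|<r$ and, by \eqref{e:gradient},
\[
\|dF_k\|_{L^n(\M\setminus A_k)}\leq C\,\|1/s\|_{L^n(\M\setminus A_k)}+1/k .
\]
The right hand side tends to $0$ by \eqref{e:integrable}, because the sets
$\M\setminus A_k$ decrease to a null set.
\end{proof}

\section{Tools from geometric measure theory}\label{s:GMT}

We need two statements which involve no algebraic topology. The first transfers
(C1) from Euclidean space to a triangulated manifold.

\begin{pro}\label{p:simplicial}
Let $\K$ be a smooth triangulation of $\M$, $T$ an integral $m$-cycle in $\M$
and $\varepsilon>0$. Then $T$ has an $\varepsilon$-approximation which is a
simplicial cycle of a subdivision of $\K$.
\end{pro}

The second is a version for translations of Poincar\'e's formula in integral
geometry.

\begin{pro}\label{p:average}
Let $U\subset\M$ be open, $F:U\to\R^N$ smooth, and $Z\subset\R^N$ a submanifold
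of codimension $n$ and finite volume. Then $F$ is transverse to $Z+a$ for almost
every $a\in\R^N$, and for every Borel set $B\subset U$
\[
\int_{\R^N}\Haus^m\big(B\cap F^{-1}(Z+a)\big)\,da
\leq\Haus^{N-n}(Z)\int_B|dF|^n .
\]
\end{pro}

\subsection{Proof of Proposition \ref{p:simplicial}}
Here we distinguish $|\K|\subset\R^N$ from $\M$. Let $\mathbf p:V\to|\K|$ be a
retraction as in (P1) and set $\varphi=t\circ\mathbf p:V\to\M$. This map is
Lipschitz, and smooth on each closed simplex of $V$. Apply (C1) to
$Q=(t^{-1})_\sharp T$, obtaining polyhedral cycles $Q_i=Q+\partial S_i$ with
$S_i$ supported in the interior of $V$. Each $\mathbf p_\sharp Q_i$ is a
polyhedral cycle in $|\K|$. By (P2), $P_i=\varphi_\sharp Q_i$ is then a
simplicial cycle of a subdivision of $\K$. Moreover
$P_i-T=\partial\varphi_\sharp S_i$ and $\Mass(\varphi_\sharp S_i)\to0$. It
remains to show that $\limsup_i\Mass(P_i)\leq\Mass(T)$.

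For $x\in\R^N$ and a unit $m$-vector $\xi$ set
\[
\Psi(x,\xi)=\max\big\{|\Lambda_m d(\varphi|_\Delta)_x\,\xi| :
\Delta\text{ is a closed $N$-simplex of $V$ containing }x\big\},
\]
with $\max\emptyset=0$. This function is bounded and upper semicontinuous. Let
$R$ be any rectifiable $m$-current in the interior of $V$. At $\|R\|$-almost
every $x$, the approximate tangent plane of $R$ is parallel to the smallest
simplex of $V$ containing $x$. All the maps $\varphi|_\Delta$ above agree on
that simplex, so $\Psi(x,\vec R(x))$ is the tangential Jacobian of $\varphi$
along $R$. By the area formula,
$\Mass(\varphi_\sharp R)\leq\int\Psi(x,\vec R)\,d\|R\|$, with equality if
$\varphi$ is injective on $\spt R$. This is the case for $R=Q$, and (C2) gives
\[
\limsup_i\Mass(P_i)\leq\limsup_i\int\Psi(x,\vec Q_i)\,d\|Q_i\|
\leq\int\Psi(x,\vec Q)\,d\|Q\|=\Mass(T).
\]
Hence $P_i$ is an $\varepsilon$-approximation of $T$ for large $i$. \qed

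\subsection{Proof of Proposition \ref{p:average}}
Define $\Gamma:U\times Z\to\R^N$ by $\Gamma(x,z)=F(x)-z$. A point $a$ is a
regular value of $\Gamma$ exactly when $F$ is transverse to $Z+a$, so the first
claim is Sard's theorem. For such $a$, the projection to $U$ maps
$\Gamma^{-1}(a)$ diffeomorphically onto $F^{-1}(Z+a)$.

At a regular point $(x,z)$ of $\Gamma$, this projection maps $\ker d\Gamma$
isomorphically onto the $m$-plane $\Pi=(dF_x)^{-1}(T_zZ)$. Let $j(x,z)$ be the
Jacobian of this isomorphism, and put $j=0$ at critical points. Let $J\Gamma$ be
the coarea factor of $\Gamma$. Writing $\pi$ for orthogonal projections, we
compute in two ways the absolute value of the determinant of
\[
T_x\M\times T_zZ\to\Pi\times\R^N,\qquad
(\xi,\zeta)\mapsto(\pi_\Pi\,\xi,\ dF_x\xi-\zeta).
\]
If the source is split as $\ker d\Gamma\oplus(\ker d\Gamma)^\perp$, the matrix
is block triangular and we get $j\,J\Gamma$. If the source is split as
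$\Pi\oplus\Pi^\perp\oplus T_zZ$ and the target as
$\Pi\oplus(T_zZ)^\perp\oplus T_zZ$, the matrix is again block triangular. Its
diagonal blocks are $\mathrm{id}$, the $n\times n$ block
$\pi_{(T_zZ)^\perp}\circ dF_x|_{\Pi^\perp}$, and $-\mathrm{id}$. Therefore
$j\,J\Gamma\leq|dF_x|^n$, and the area and coarea formulas give
\[
\int_{\R^N}\Haus^m\big(B\cap F^{-1}(Z+a)\big)\,da
=\int_{\R^N}\int_{\Gamma^{-1}(a)\cap(B\times Z)}j\,d\Haus^m\,da
=\int_{B\times Z}j\,J\Gamma ,
\]
which is at most $\Haus^{N-n}(Z)\int_B|dF|^n$. \qed

\section{Proof of the main theorem}\label{s:proof}

Two topological lemmas remain. The first is a computation going back to Thom
\cite[Chapitre II]{Thom}.

\begin{lem}\label{l:Thom}
Let $A$ be a finite complex. The map $[A,Y]\to\Hg^n(A,\Z)$, $[f]\mapsto f^*u$,
is surjective if $\dim A\leq n+4$ and bijective if $\dim A\leq n+3$.
\end{lem}

\begin{proof}
Let $h:Y\to\mathbf K(\Z,n)$ pull back the fundamental class $\iota$ to $u$. By
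\cite[Corollary 7.6.23]{Spanier} it suffices to show that $h$ is an
$(n+4)$-equivalence, i.e.\ that the homotopy groups of the pair $(M_h,Y)$ vanish
up to degree $n+4$, where $M_h$ is the mapping cylinder.

For $n=1$ the base of the universal bundle is contractible, so $Y\simeq S^1$.
For $n=2$ its sphere bundle is contractible, so
$Y\simeq\mathbf{BSO}(2)\simeq\mathbb{CP}^\infty$. In both cases $h$ is a
homotopy equivalence.

Let $n\geq3$ and let $p$ be a prime. The table lists bases of the reduced
cohomology with coefficients in $\Z_p$, in degrees at most $n+4$. The column for
$\mathbf K(\Z,n)$ is due to Serre \cite{Serre} and Cartan \cite{Cartan}. The
column for $Y$ follows from the Thom isomorphism and
\cite[Theorems 12.4 and 15.9]{MS}; here $w_i$, $p_1$ and $e$ are the
Stiefel--Whitney, Pontryagin and Euler classes.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 &\mathbf K(\Z,n)&Y\\ \hline
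p=2&\iota,\ Sq^2\iota,\ Sq^3\iota;\ \ Sq^4\iota\text{ if }n\geq4
   &u,\ w_2u,\ w_3u,\ w_2^2u;\ \ w_4u\text{ if }n\geq4\\
p=3&\iota,\ \mathcal P^1\iota;\ \ \iota^2\text{ if }n=4
   &u,\ p_1u;\ \ eu\text{ if }n=4\\
p\geq5&\iota;\ \ \iota^2\text{ if }n=4
   &u,\ p_1u;\ \ eu\text{ if }n=4
\end{array}
\]
We have $Sq^iu=w_iu$, $u^2=eu$ and, for $p=3$, $\mathcal P^1u=p_1u$, see
\cite[\S8, \S9 and Theorem 19.7]{MS}. So $h^*$ is bijective in degrees at most
$n+3$ and injective in degree $n+4$. Equivalently, $\Hg^i(M_h,Y;\Z_p)=0$ for
$i\leq n+4$ and all $p$. The groups $\Hg_i(M_h,Y;\Z)$ are finitely generated, so
they vanish in the same range by the universal coefficient theorem. Both spaces
are simply connected, and the relative Hurewicz theorem concludes the proof.
\end{proof}

The second lemma provides the submanifold $Z$. We use the notation of Section
\ref{s:maps}.

\begin{lem}\label{l:Z}
Suppose that $f:\M\setminus L\to Y$ is continuous and
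$f^*u=\PD(\tau)|_{\M\setminus L}$. Let $\sigma_1,\dots,\sigma_q$ be oriented
$m$-simplices of $\Tri$, repetitions allowed, such that $\sum_j\cur{\sigma_j}$
is a cycle in $\tau$, and let $b_j\in\sigma_j^*$ be distinct generic points.
Then there are an open neighborhood $O$ of $X$ in $\R^N$ and a cooriented,
properly embedded submanifold $Z\subset O$, of codimension $n$ and finite
volume, such that $Z\cap D=\{b_1,\dots,b_q\}$ and $Z$ crosses $\sigma_j^*$
positively at $b_j$.
\end{lem}

\begin{proof}
Choose small open $n$-disks $B_j\subset\sigma_j^*$ centered at $b_j$, whose
closures are disjoint and consist of generic points. Fix a fiber
$\R^n\subset Y$. Let $g:D\to Y$ map each $B_j$ onto this fiber by an orientation
preserving diffeomorphism with $g(b_j)=0$, and let it map the rest of $D$ to
$\infty$. The degree of $g$ on a dual cell $\sigma^*$ is the coefficient of
$\sigma$ in $\sum_j\cur{\sigma_j}$. Hence $g^*u=\PD(\tau)|_D$ by \eqref{e:PD}.
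As $\dim D=n$, Lemma \ref{l:Thom} shows that $g$ is homotopic to $f|_D$.

Since $f|_D$ extends to $X$, so does $g$, by the homotopy extension property.
The extension takes values in some $Y_k$. Composing it with a neighborhood
retraction, we obtain $g:O'\to Y_k$, where $O'\supset X$ is open in $\R^N$.

The set $W=g^{-1}(E_k)$ is open, and $W\cap D=\bigcup_jB_j$ is a properly
embedded submanifold of $W$ on which $g$ is smooth and transverse to the zero
section. By (T2) there is a smooth $\tilde g:W\to E_k$, transverse to the zero
section and equal to $g$ on $W\cap D$, such that $|g|\leq|\tilde g|+1$, where
$|\cdot|$ is the norm on the fibers. Let $Z'$ be the preimage of the zero
section under $\tilde g$, cooriented by the orientation of the fibers. It meets
$D$ in the required way. It is closed in $W$ and contained in $\{|g|\leq1\}$, a
subset of $W$ which is closed in $O'$. So $Z'$ is properly embedded in $O'$. We
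take $Z=Z'\cap O$, where $O$ is an open neighborhood of $X$ with compact closure
in $O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Set $L=\emptyset$ if $\tau$ has a smooth representative, and $L=\K^{m-5}$
otherwise. In either case there is a map $f:\M\setminus L\to Y$ with
$f^*u=\PD(\tau)|_{\M\setminus L}$. In the first case this is (T1). In the
second it follows from Lemma \ref{l:retract}, applied to $\K$, and Lemma
\ref{l:Thom}. It suffices to find an oriented properly embedded submanifold of
$\M\setminus L$ whose current is an $\varepsilon$-approximation of $T$. Indeed,
when $L=\emptyset$, removing $\K^{m-5}$ from it changes neither its area nor its
current.

\medskip
\noindent\textbf{Step 1. Approximation by fibers of $\Phi$.}
Proposition \ref{p:simplicial} gives a subdivision $\Tri$ of $\K$ and a
simplicial $\frac\varepsilon3$-approximation $P$ of $T$. Listing the simplices
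according to their multiplicity, we write
\[
P=\sum_{j=1}^q\cur{\sigma_j},\qquad\Mass(P)=\sum_{j=1}^q\Haus^m(\sigma_j).
\]
From now on the notation of Section \ref{s:maps} refers to $\Tri$ and to $L$,
which is a subcomplex of $\Tri$. By Lemma \ref{l:fibers}(c) there is $\eta>0$
such that $\sum_jC_{b_j}$ is an $\frac\varepsilon3$-approximation of $P$
whenever the points $b_j\in\sigma_j^*$ are generic and
$|b_j-\hat\sigma_j|<\eta$. Fix distinct points of this kind, and let
$Z\subset O$ be given by Lemma \ref{l:Z}.

Choose $r>0$ so that $O$ contains the $2r$-neighborhood of $X$. Recall that $D$
is compact and $Z$ is closed in $O$. By the implicit function theorem, after
decreasing $r$, the following holds for all $|a|<r$: the set $(Z+a)\cap D$
consists of exactly $q$ generic points $b_j(a)\in\sigma_j^*$, they satisfy
$|b_j(a)-\hat\sigma_j|<\eta$, and $Z+a$ crosses $\sigma_j^*$ positively at
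$b_j(a)$. In particular
\[
P_a=\sum_{j=1}^qC_{b_j(a)}
\]
is a $\frac{2\varepsilon}3$-approximation of $T$ for every $|a|<r$.

\medskip
\noindent\textbf{Step 2. Choice of the translation.}
Let $F_k$ be the maps of Lemma \ref{l:F} for this $r$. By Proposition
\ref{p:average},
\[
\int_{|a|<r}\Haus^m\big(F_k^{-1}(Z+a)\setminus A_k\big)\,da
\leq\Haus^{N-n}(Z)\int_{\M\setminus A_k}|dF_k|^n\longrightarrow0 ,
\]
and for almost every $a$ all the $F_k$ are transverse to $Z+a$. By Fatou's lemma
we can fix such an $a$, with $|a|<r$, and pass to a subsequence so that the
oriented submanifolds $\Sigma_k=F_k^{-1}(Z+a)$ satisfy
\begin{equation}\label{e:small}
\Haus^m(\Sigma_k\setminus A_k)\to0 .
\end{equation}
They are properly embedded in $\M\setminus L$, because $F_k-a$ takes values in
$O$ and $Z$ is closed in $O$.

\medskip
\noindent\textbf{Step 3. Conclusion.}
On the open set $A_k$ we have $F_k=\Phi$. So in $A_k$ the submanifold $\Sigma_k$
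is the disjoint union of the fibers $\Phi^{-1}(b_j(a))$, and by Lemma
\ref{l:fibers}(b) its current coincides there with $P_a$. By \eqref{e:small},
$\Sigma_k$ then has finite area for large $k$, and $\cur{\Sigma_k}$ is an
integral cycle by (C3). Finally, \eqref{e:small} and Lemma \ref{l:fibers}(a)
give
\[
\Mass\big(\cur{\Sigma_k}-P_a\big)\leq
\Haus^m(\Sigma_k\setminus A_k)+\|P_a\|(\M\setminus A_k)\longrightarrow0 .
\]
By (C4), for large $k$ the cycle $\cur{\Sigma_k}$ is an
$\frac\varepsilon3$-approximation of $P_a$, and hence an
$\varepsilon$-approximation of $T$. Since
$\Haus^m(\Sigma_k)=\Mass(\cur{\Sigma_k})$, the theorem holds with
$\Sigma=\Sigma_k$.
\end{proof}

\end{document}
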